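\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Res}{\widehat{\mathtt{Res}}}
\newcommand{\End}{\mathtt{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rH}{\widehat{\mathsf H}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\pp}{{\hat p}}
\newcommand{\Wh}{\widehat W}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hs}{\widehat{s}}

\title{Calogero--Moser Hamiltonians of \\ \textit{R}-matrix Dunkl operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

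\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chalykh and Matushko on the substitution of $R$-matrix Dunkl operators into the classical Calogero--Moser Hamiltonians. Regularity in the spectral variables is obtained by grouping the terms in pairs. The classical limit is found from a single coefficient, that of the identity permutation, and is exactly the Hamiltonian one started with. The proof uses neither Cherednik algebras nor periodicity of the $R$-matrix, and it treats the elliptic, trigonometric and rational cases together.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the result behind the integrability of the $R$-matrix spin Calogero--Moser system. That system was constructed by Chalykh and Matushko \cite{CM}, and it accounts for the Lax pairs of \cite{LOZ, GZ} and for the spin chain of \cite{SZ}. One starts with commuting Dunkl operators $y_1,\dots,y_n$, built from a solution of the associative Yang--Baxter equation and depending on spectral variables $\lambda_1,\dots,\lambda_n$. One then substitutes $\lambda_i$ and $y_i$ for the positions and momenta in the classical Calogero--Moser Hamiltonians $h_r(x,p)$. The main result of \cite{CM}, their Proposition~4.1, makes two assertions. First, $h_r(\lambda,y)$ is regular at $\lambda=0$, although the $y_i$ are not. Second, its classical limit $h_r(\lambda,y^\cc)$ is independent of $\lambda$ and belongs to $\CC[h_1,\dots,h_n]$.

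For the scalar elliptic Dunkl operators of Buchstaber, Felder and Veselov \cite{BFV}, results of this kind are due to Etingof, Felder, Ma and Veselov \cite{EFMV} and to Chalykh \cite[Prop.~5.1]{C19}; see also \cite{C24}. The proof in \cite{CM} builds on them. For regularity it appeals to the reduction to rank one in \cite[Sec.~5.3]{EFMV}. For the classical limit it combines regularity with the quasi-periodicity of the Baxter--Belavin matrix, a Liouville-type argument, a reduction to the scalar case, and the description of global sections of the elliptic Cherednik algebra in \cite[Sec.~6]{EFMV}. Trigonometric $R$-matrices need a separate argument. Whether
\begin{equation}\label{exact}
h_r(\lambda,y^\cc)=h_r(x,p)
\end{equation}
holds for all $r$ is left undecided there.

Identities of the form \eqref{exact} also occur in Schubert calculus, as special cases of Pieri rules for the Dunkl elements of Fomin and Kirillov \cite{FK}. Extending Postnikov's work \cite{Po}, Kirillov and Maeno proved an elliptic Pieri rule, which gives the version of \eqref{exact} without momenta \cite[Cor.~3.1]{KM1}. They also proved a rule with momenta, for generators whose squares are central \cite[Thms.~2.1, 4.1]{KM2}. A further generalisation with momenta is stated by Kirillov in \cite[Thm.~3.8]{K}. The proofs in \cite{KM1, KM2} establish a more general formula for every subset of the particles, by an induction that relies on cyclic relations of arbitrary length. In view of these works, we claim novelty for our proof of \eqref{exact} rather than for the identity.

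Our main observation is that only one of the $n!$ coefficients of $h_r(\lambda,y^\cc)$ has to be calculated. An element that commutes with all $y_i^\cc$ is determined by its coefficient at the identity permutation (Lemma~\ref{unique}). For a product of distinct Dunkl operators, that coefficient is found by counting how often each index is moved (Lemma~\ref{coeff}). Together these facts give \eqref{exact}. For regularity we keep the idea, taken from \cite{EFMV, CM}, of examining one hyperplane $\lambda_i=\lambda_j$ at a time. The explicit formula for $h_r$ makes the general theory unnecessary, because the singular terms cancel in pairs. The only outside result we use is Hartogs' extension theorem. Unlike the methods of \cite{EFMV, C19}, ours is specific to the symmetric group, which is the setting of \cite{CM}.

\medskip

Section 2 fixes the notation and the assumptions on the $R$-matrix. In Section 3 we define the Dunkl operators and calculate the product of two of them. Section 4 states the main result, Proposition~\ref{main}, and derives the commuting spin Hamiltonians from it. The proposition is proved in Section 5.

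\section{Preliminaries}

\subsection{}
Let $n\ge 2$, $W=S_n$ and $U=(\CC^d)^{\otimes n}$. Let $\F$ be the field of meromorphic functions of $(x,\lambda)\in\CC^n\times\CC^n$, and put $x_{ij}=x_i-x_j$, $\lambda_{ij}=\lambda_i-\lambda_j$. The algebras of quantum and classical scalar observables are
\[
A_\hbar=\F[\hbar][\pp_1,\dots,\pp_n]\,,\quad \pp_i=\hbar\,\frac{\partial}{\partial x_i}\,,\qquad\text{and}\qquad A_0=\F[p_1,\dots,p_n]\,.
\]
Here $\hbar$ is a formal variable; allowing power series in it, as in \cite{CM}, changes nothing below. The group $W$ permutes the $x_i$, the momenta and the tensor factors of $U$ simultaneously, and it does not act on $\lambda$. We write $\hw\in\Wh$ for $w\in W$ acting in this way, and form the crossed products
\[
\A_\hbar=(A_\hbar\otimes\End\,U)*\Wh\,,\qquad \A_0=(A_0\otimes\End\,U)*\Wh\,.
\]
Thus $\hw\,x_i=x_{w(i)}\hw$ and $\hw\,p_i=p_{w(i)}\hw$, while scalar functions of $\lambda$ are central. An element of either algebra has a unique expansion $X=\sum_{w\in W}X_w\,\hw$, and we call $X_\id$ its \emph{identity coefficient}. The \emph{classical limit} is the homomorphism $\eta_0\colon\A_\hbar\to\A_0$ given by $\pp_i\mapsto p_i$, $\hbar\mapsto0$. Its kernel is $\hbar\A_\hbar$.

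\subsection{}
Let $\wp$ be the Weierstrass function or one of its degenerations; we only use that it is even and meromorphic. Let $R(z,\mu)$ be a meromorphic function on $\CC^2$ with values in $\End(\CC^d\otimes\CC^d)$, and let $R_{ij}(z,\mu)$ denote its action on the $i$th and $j$th factors of $U$. Our hypotheses are those of \cite[Sec.~2.2]{CM}.
\begin{enumerate}[label=(\roman*)]
\item\label{skew} \emph{Skew symmetry:} $R_{21}(-z,-\mu)=-R_{12}(z,\mu)$.
\item\label{aybe} \emph{Associative Yang--Baxter equation} \cite{Pol1}:
\[
R_{12}(z,\mu)R_{23}(z',\mu')=R_{13}(z+z',\mu')R_{12}(z,\mu-\mu')+R_{23}(z',\mu'-\mu)R_{13}(z+z',\mu).
\]
\item\label{unit} \emph{Unitarity:} $R_{12}(z,\mu)R_{21}(-z,\mu)=(\wp(\mu)-\wp(z))\,\mathrm{Id}$.
\item\label{reg} \emph{Regularity:} the pole of $R$ at $\mu=0$ is simple, and its residue $\rho$ is constant in $z$.
\end{enumerate}
Examples include the Baxter--Belavin matrix and the trigonometric solutions of \cite{S, Pol2}; see \cite[Secs.~2, 9]{CM}. With the abbreviation $R_{ij}^{kl}=R_{ij}(x_{ij},\lambda_{kl})$, we have
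\begin{equation}\label{cov}
\hw\,R_{ij}^{kl}=R_{w(i)w(j)}^{kl}\,\hw\,,\qquad R_{ji}^{lk}=-R_{ij}^{kl}\,.
\end{equation}

\subsection{}
By \ref{reg}, the function $R(z,\mu)-\rho/\mu$ is holomorphic near $(z,0)$ for all $z$ outside a discrete set $Z\subset\CC$. We enlarge $Z$ to include the poles of $\wp$. Write $X\in\A_\hbar$ as a sum of distinct monomials $\hbar^m\pp^{\,\alpha}\,\hw$ with matrix functions of $(x,\lambda)$ as left coefficients. We call $X$ \emph{regular} (at $\lambda=0$) if these functions are holomorphic near every point $(x,0)$ such that $x_{ij}\notin Z$ for all $i\ne j$. This condition on functions is preserved by differentiating in $x$ and by permuting the $x_i$. Hence the regular elements form a subalgebra, on which evaluation at $\lambda=0$ is a homomorphism.

\section{{\it R}-matrix Dunkl operators}

\subsection{}
Fix $g\in\CC$ and let $s_{ij}\in W$ be the transposition of $i$ and $j$. The \emph{$R$-matrix Dunkl operators} of \cite{CM} and their classical limits are
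\begin{equation}\label{dunkl}
y_i=\pp_i+\sum_{j(\ne i)}t_{ij}\,,\qquad y_i^\cc=p_i+\sum_{j(\ne i)}t_{ij}\,,\qquad\text{where}\quad t_{ij}=-g\,R_{ij}^{ij}\,\hs_{ij}\,.
\end{equation}
Any two of the elements $\pp_i$, $t_{kl}$ commute if they have no index in common. We also put
\[
a_{ij}=g^2\wp(\lambda_{ij})\,,\qquad b_{ij}=g^2\wp(x_{ij})\,,\qquad c_{ij}=g\,(\partial_zR)_{ij}(x_{ij},\lambda_{ij})\,\hs_{ij}\,.
\]
All three are symmetric in $i,j$; for $c_{ij}$ this follows by differentiating \ref{skew}. The $a_{ij}$ are central. The $b_{ij}$ are regular, and so are the $c_{ij}$, because $\rho$ is constant.

\begin{lemma}\label{rel}
For distinct $i,j,k$ we have $t_{ji}=-t_{ij}$ and
\begin{align}
t_{ij}\,t_{ji}&=b_{ij}-a_{ij}\,,\label{r1}\\
t_{ij}\,\pp_j+\pp_i\,t_{ji}&=\hbar\,c_{ij}\,,\label{r2}\\
t_{ij}\,t_{jk}+t_{ik}\,t_{ji}&=t_{jk}\,t_{ik}\,.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
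By \eqref{cov}, $t_{ji}=-t_{ij}$ and $t_{ij}^2=g^2R_{ij}^{ij}R_{ji}^{ij}$, so \eqref{r1} follows from \ref{unit}. The Leibniz rule gives $\pp_i\,t_{ij}=t_{ij}\,\pp_j-\hbar\,c_{ij}$, which is \eqref{r2}. Finally, write \ref{aybe} in the tensor factors $j,i,k$, in this order, with $(z,z',\mu,\mu')=(x_{ji},x_{ik},\lambda_{ji},\lambda_{jk})$. By skew symmetry it becomes
\[
R_{ij}^{ij}\,R_{ik}^{jk}+R_{ik}^{ik}\,R_{jk}^{ji}=R_{jk}^{jk}\,R_{ij}^{ik}\,.
\]
Multiplying on the right by $g^2\,\hs_{ij}\hs_{jk}=g^2\,\hs_{ik}\hs_{ij}=g^2\,\hs_{jk}\hs_{ik}$ gives \eqref{r3}.
\end{proof}

\subsection{}
Relation \eqref{r3} is the three-term relation of \cite{FK}. The next formula reproves the commutativity of the Dunkl operators \cite[Lemma~3.1]{CM}, and it will also give the cancellation of poles.

\begin{lemma}\label{two}
Fix $i\ne j$ and put $u_i=y_i-t_{ij}$, $u_j=y_j-t_{ji}$. Then
\begin{equation}\label{product}
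y_i\,y_j+a_{ij}=u_i\,u_j+\sum_{k(\ne i,j)}t_{jk}\,t_{ik}+b_{ij}+\hbar\,c_{ij}\,.
\end{equation}
Consequently, $[y_i,y_j]=0$ and $[y_i^\cc,y_j^\cc]=0$.
\end{lemma}

\begin{proof}
We have $y_iy_j=u_iu_j+(t_{ij}u_j+u_it_{ji})+t_{ij}t_{ji}$. Applying \eqref{r2} and \eqref{r3} to the bracket, and \eqref{r1} to the last term, gives \eqref{product}. Subtracting the same formula with $i$ and $j$ interchanged, we get $[y_i,y_j]=[u_i,u_j]-\sum_k[t_{ik},t_{jk}]$. This vanishes, because terms with no common index commute.
\end{proof}

\section{{\it R}-matrix Calogero--Moser Hamiltonians}

\subsection{}
A \emph{matching} is a set $M$, possibly empty, of disjoint two-element subsets of $\{1,\dots,n\}$. Let $\mathcal P_r$ be the set of pairs $(M,K)$ in which $M$ is a matching, $K\subset\{1,\dots,n\}$ is disjoint from $\bigcup M$, and $2|M|+|K|=r$. We write $b_M=\prod_{\{i,j\}\in M}b_{ij}$ and $p_K=\prod_{k\in K}p_k$, and similarly for other commuting families. The classical Calogero--Moser Hamiltonians are given by the standard formula (see \cite{OP})
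\begin{equation}\label{hr}
h_r(x,p)=\exp\Bigl(\sum_{i<j}b_{ij}\,\frac{\partial^2}{\partial p_i\,\partial p_j}\Bigr)\sigma_r(p)=\sum_{(M,K)\in\mathcal P_r}b_M\,p_K\,,\qquad r=1,\dots,n,
\end{equation}
where $\sigma_r$ is the $r$th elementary symmetric polynomial. For instance,
\[
h_2=\sum_{i<j}(p_ip_j+b_{ij})\,,\qquad h_3=\sum_{i<j<k}(p_ip_jp_k+b_{ij}p_k+b_{ik}p_j+b_{jk}p_i)\,.
\]

\subsection{}
By Lemma~\ref{two}, the substitution $x_i\mapsto\lambda_i$, $p_i\mapsto y_i$ is unambiguous. It gives
\begin{equation}\label{hry}
h_r(\lambda,y)=\sum_{(M,K)\in\mathcal P_r}a_M\,y_K\ \in\A_\hbar\,,
\end{equation}
with classical limit $h_r(\lambda,y^\cc)\in\A_0$. The following is \cite[Prop.~4.1]{CM}, with part (2) in a sharper form. We prove it in Section~\ref{prf}.

\begin{prop}\label{main}
Let $R$ satisfy \ref{skew}--\ref{reg}.

$(1)$ The elements $h_r(\lambda,y)$, $r=1,\dots,n$, are regular at $\lambda=0$. Their values $h_r(0,y)$ at that point are $W$-invariant and commute pairwise.

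$(2)$ For every $r$ we have $h_r(\lambda,y^\cc)=h_r(x,p)$. In particular, $h_r(\lambda,y^\cc)$ is scalar, is independent of $\lambda$, and lies in $\CC[h_1,\dots,h_n]$.
\end{prop}

\subsection{}
The spin Hamiltonians are now obtained as in \cite[Sec.~4.3]{CM}, by means of Heckman's map \cite{He}, $\Res\bigl(\sum_wX_w\,\hw\bigr)=\sum_wX_w$.

\begin{cor}\label{ham}
The matrix differential operators $\rH_r=\Res(h_r(0,y))$ are $W$-invariant and commute pairwise. The leading term of $\rH_r$ is $\sigma_r(\pp)$, and its classical limit is $h_r(x,p)$. If $H_r\in A_\hbar$ is any $\lambda$-independent quantisation of $h_r$, then $h_r(\lambda,y)=H_r+\hbar B_r$ with $B_r$ regular at $\lambda=0$.
\end{cor}

\begin{proof}
The map $\Res$ is $W$-equivariant. If $Y$ is $W$-invariant, then $XY=\sum_wX_wY\hw$, so $\Res(XY)=\Res(X)\,\Res(Y)$. The first claim therefore follows from part (1). The leading term is read off from \eqref{hry}, and the classical limit from part (2). Finally, $h_r(\lambda,y)-H_r$ is regular and lies in $\ker\eta_0=\hbar\A_\hbar$.
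\end{proof}

\begin{remark}
We do not assume that the functions \eqref{hr} are in involution; this follows as well. Each $h_r$ is scalar and $W$-invariant, hence central in $\A_0$, so $[H_r,B_s]\in\hbar\A_\hbar$. The equality $[H_r+\hbar B_r,H_s+\hbar B_s]=0$ then gives $[H_r,H_s]\in\hbar^2\A_\hbar$, that is, $\{h_r,h_s\}=0$.
\end{remark}

\begin{remark}
Since substitution is a homomorphism, Proposition~\ref{main} extends to all of $\CC[h_1,\dots,h_n]$, and the choice of generators does not matter. In the elliptic case this algebra contains every $W$-invariant integral $f(x,p)$ that is polynomial in $p$ and elliptic in each $x_i$, by the following standard argument. If $\{h_1^2-2h_2,f\}=0$, then the top-degree part of $f$ is constant along the lines $x+\CC p$. For generic $p$ these are dense modulo the periods, so the top-degree part is a symmetric polynomial in $p$ alone. One subtracts a polynomial in the $h_r$ and repeats.
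\end{remark}

\section{Proof of Proposition \ref{main}}\label{prf}

\subsection{}
\emph{Proof of part (1).} Fix $i\ne j$. Call an element \emph{$ij$-regular} if it becomes regular after multiplication by some product of the forms $\lambda_{kl}$ with $k\ne l$ and $\{k,l\}\ne\{i,j\}$. Such elements form a subalgebra. It contains $t_{kl}$ and $a_{kl}$ for $\{k,l\}\ne\{i,j\}$. It therefore contains $u_i$, $u_j$ and all $y_k$ with $k\ne i,j$, and by \ref{reg} it contains $\lambda_{ij}y_i$. It also contains
\begin{equation}\label{three}
y_i\,y_j+a_{ij}\,,\qquad y_i+y_j\,,\qquad a_{jk}\,y_i+a_{ik}\,y_j\quad(k\ne i,j)\,.
\end{equation}
Indeed, the first element is given by \eqref{product}, and the second equals $u_i+u_j$. The third equals
\[
a_{ik}\,(y_i+y_j)+\frac{a_{jk}-a_{ik}}{\lambda_{ij}}\cdot\lambda_{ij}\,y_i\,,
\]
and the fraction is $ij$-regular because its numerator vanishes at $\lambda_i=\lambda_j$.

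The terms of \eqref{hry} that involve none of $y_i$, $y_j$, $a_{ij}$ are $ij$-regular. We group the other terms in pairs. A term containing $y_iy_j$ is paired with the term obtained by replacing $y_iy_j$ with $a_{ij}$. A term containing exactly one of $y_i,y_j$ is paired with the term obtained by interchanging $i$ and $j$. The sum of each pair is one of the elements \eqref{three}, multiplied by factors $y_l$, $a_{lm}$ whose indices differ from $i$ and $j$. Hence $h_r(\lambda,y)$ is $ij$-regular.

This holds for all $i\ne j$. So, near any point $(x,0)$ with all $x_{kl}\notin Z$, the coefficients of $h_r(\lambda,y)$ are holomorphic outside the pairwise intersections of the hyperplanes $\lambda_{kl}=0$. These intersections have codimension two, so $h_r(\lambda,y)$ is regular by Hartogs' theorem.

The elements $h_r(\lambda,y)$ commute by Lemma~\ref{two}, hence so do their values at $\lambda=0$. By \eqref{cov}, conjugation by $\hw$ followed by the substitution $\lambda_k\mapsto\lambda_{w(k)}$ sends $y_i$ to $y_{w(i)}$ and $a_{ij}$ to $a_{w(i)w(j)}$. It therefore preserves \eqref{hry}. At $\lambda=0$ the substitution has no effect, so $h_r(0,y)$ is $W$-invariant. \qed

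\subsection{}
Part (2) is independent of part (1) and rests on two lemmas. The first applies to leading terms the familiar fact that an element commuting with all $p_i$ involves no nontrivial permutations, cf.\ the proof of \cite[Lemma~2.2]{EFMV}.

\begin{lemma}\label{unique}
If $X\in\A_0$ commutes with $y_1^\cc,\dots,y_n^\cc$ and $X_\id=0$, then $X=0$.
\end{lemma}

\begin{proof}
Grade $\A_0$ by the degree in $p$, so that $y_i^\cc$ is $p_i$ plus terms of degree zero. Suppose that $X\ne0$, and let $Y\ne0$ be its component of highest degree $m$. The component of degree $m+1$ of the equation $[y_i^\cc,X]=0$ is
\[
0=[p_i,Y]=\sum_{w\in W}(p_i-p_{w(i)})\,Y_w\,\hw\,.
\]
As this holds for all $i$, we get $Y_w=0$ for $w\ne\id$. But $Y_\id=0$ too, since $X_\id=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{coeff}
For $K\subset\{1,\dots,n\}$, the identity coefficient of $y_K^\cc=\prod_{k\in K}y_k^\cc$ is
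\[
(y_K^\cc)_\id=\sum_N\,(b-a)_N\;p_{K\setminus\bigcup N}\,,
\]
where $N$ runs over the matchings with $\bigcup N\subset K$.
\end{lemma}

\begin{proof}
Expand the product using \eqref{dunkl}, with the factors in a fixed order. A monomial takes a summand $t_{i\,f(i)}$ from $y_i^\cc$ for each $i$ in some subset $J\subset K$, and takes $p_i$ for each $i\in K\setminus J$. It contributes to the identity coefficient only if the ordered product of the transpositions $s_{i\,f(i)}$, $i\in J$, is the identity.

Suppose that it is. Apply these transpositions one at a time, and follow each of the letters $1,\dots,n$. Every transposition moves two letters, so there are $2|J|$ moves in total. A letter $i\in J$ cannot stay in place throughout, because $s_{i\,f(i)}$ is one of the factors. Since it has to return, it moves at least twice. By the count, it moves exactly twice, say $i\to j\to i$. Thus two different factors are equal to $s_{ij}$. These can only be the factors labelled by $i$ and by $j$, so $j\in J$, $f(i)=j$ and $f(j)=i$.

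The pairs $\{i,f(i)\}$ therefore form a matching $N$ with $\bigcup N=J$. Conversely, each matching $N$ in $K$ comes from exactly one monomial. Factors with no common index commute, so by \eqref{r1} that monomial equals
\[
\Bigl(\prod_{\{i,j\}\in N}t_{ij}\,t_{ji}\Bigr)\,p_{K\setminus J}=(b-a)_N\;p_{K\setminus J}\,.\qedhere
\]
\end{proof}

\emph{Proof of part (2).} Apply Lemma~\ref{coeff} to each term $a_M\,y_K^\cc$ of $h_r(\lambda,y^\cc)$, and collect the results according to $M'=M\sqcup N$ and $K'=K\setminus\bigcup N$. This gives
\[
h_r(\lambda,y^\cc)_\id=\sum_{(M',K')\in\mathcal P_r}\ \prod_{\{i,j\}\in M'}\bigl(a_{ij}+(b_{ij}-a_{ij})\bigr)\;p_{K'}=h_r(x,p)\,.
\]
So $X=h_r(\lambda,y^\cc)-h_r(x,p)$ has $X_\id=0$. The element $h_r(\lambda,y^\cc)$ commutes with all $y_i^\cc$ by Lemma~\ref{two}. The element $h_r(x,p)$ is scalar and $W$-invariant, hence central in $\A_0$. By Lemma~\ref{unique}, $X=0$. \qed

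\begin{remark}
The reduction to $d=1$ in \cite[Sec.~5]{CM} invokes braid relations for the elements $t_{ij}$. For generic $\lambda$ these hold only up to a correction term, since \eqref{r3} and \eqref{r1} give
\[
t_{12}t_{23}t_{12}-t_{23}t_{12}t_{23}=t_{13}\,t_{12}^2-t_{23}^2\,t_{13}=(a_{12}-a_{23})\,t_{13}\,,
\]
cf.\ \cite[Lemma~3.2]{KM1}. Lemma~\ref{coeff} shows that no such relations are needed: every monomial that contributes to the identity coefficient is scalar by unitarity alone.
\end{remark}

\begin{thebibliography}{EFMV}

\bibitem[BFV]{BFV} V.~M.~Buchstaber, G.~Felder, A.~P.~Veselov, \emph{Elliptic Dunkl operators, root systems, and functional equations}, Duke Math. J. \textbf{76} (1994), 885--911.

\bibitem[C19]{C19} O.~Chalykh, \emph{Quantum Lax pairs via Dunkl and Cherednik operators}, Commun. Math. Phys. \textbf{369} (2019), 261--316.

\bibitem[C24]{C24} O.~Chalykh, \emph{Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

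\bibitem[CM]{CM} O.~Chalykh, M.~Matushko, \emph{$R$-matrix Dunkl operators and spin Calogero--Moser system}, Ann. Henri Poincar\'e (2026), doi:10.1007/s00023-026-01671-6; arXiv:2509.18989. Our references are to the arXiv text.

\bibitem[EFMV]{EFMV} P.~Etingof, G.~Felder, X.~Ma, A.~Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J. Algebra \textbf{329} (2011), 107--129; arXiv:1003.4689.

\bibitem[FK]{FK} S.~Fomin, A.~N.~Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, in: Advances in Geometry, Progr. Math. \textbf{172}, Birkh\"auser, 1999, 147--182.

\bibitem[GZ]{GZ} A.~Grekov, A.~Zotov, \emph{On $R$-matrix valued Lax pairs for Calogero--Moser models}, arXiv:1801.00245.

\bibitem[He]{He} G.~J.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic Analysis on Reductive Groups, Progr. Math. \textbf{101}, Birkh\"auser, 1991, 181--191.

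\bibitem[K]{K} A.~N.~Kirillov, \emph{On some quadratic algebras I$\frac12$: combinatorics of Dunkl and Gaudin elements, Schubert, Grothendieck, Fuss--Catalan, universal Tutte and reduced polynomials}, SIGMA \textbf{12} (2016), 002; arXiv:1502.00426.

\bibitem[KM1]{KM1} A.~N.~Kirillov, T.~Maeno, \emph{Braided differential structure on Weyl groups, quadratic algebras and elliptic functions}, arXiv:0709.4599.

\bibitem[KM2]{KM2} A.~N.~Kirillov, T.~Maeno, \emph{Extended quadratic algebra and a model of the equivariant cohomology ring of flag varieties}, arXiv:0712.2580.

\bibitem[LOZ]{LOZ} A.~Levin, M.~Olshanetsky, A.~Zotov, \emph{Planck constant as spectral parameter in integrable systems and KZB equations}, JHEP \textbf{10} (2014), 109.

\bibitem[OP]{OP} M.~A.~Olshanetsky, A.~M.~Perelomov, \emph{Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. \textbf{71} (1981), 313--400.

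\bibitem[Pol1]{Pol1} A.~Polishchuk, \emph{Classical Yang--Baxter equation and the $A_\infty$-constraint}, Adv. Math. \textbf{168} (2002), 56--95.

\bibitem[Pol2]{Pol2} A.~Polishchuk, \emph{Massey products on cycles of projective lines and trigonometric solutions of the Yang--Baxter equations}, in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 573--617.

\bibitem[Po]{Po} A.~Postnikov, \emph{On a quantum version of Pieri's formula}, in: Advances in Geometry, Progr. Math. \textbf{172}, Birkh\"auser, 1999, 371--383.

\bibitem[S]{S} T.~Schedler, \emph{Trigonometric solutions of the associative Yang--Baxter equation}, Math. Res. Lett. \textbf{10} (2003), 301--321.

\bibitem[SZ]{SZ} I.~Sechin, A.~Zotov, \emph{$R$-matrix-valued Lax pairs and long-range spin chains}, arXiv:1801.08908.

\end{thebibliography}

\end{document}
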